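\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bbZ{\mathbb Z}
\newcommand\bbR{\mathbb R}
\newcommand\cL{\mathcal L}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\supp{\operatorname{supp}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Res{\operatorname{Res}}

\begin{document}

\title{Lie Algebras with Nonsingular Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lie algebra of characteristic zero that has a nonsingular derivation with
$d$ eigenvalues is nilpotent. The published bounds are doubly exponential in
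$d$ for its class and exponential in $d$ for its derived length. We show that
the class is at most $2^{\lceil d/2\rceil}+2^{\lfloor d/2\rfloor}-2$ and that
the derived length is at most $\lceil d/2\rceil+1$. The same bounds hold over
any ring of scalars for a grading by an abelian group with $d$ nonzero
components, provided that each degree has order greater than $2^d$. Examples
show that the class is not bounded by a polynomial in $d$.
\end{abstract}

\maketitle

\section{Introduction}

For some seventy years it has been understood that a symmetry without fixed
points places severe restrictions on a Lie algebra. Jacobson \cite{J} proved
that a finite dimensional Lie algebra of characteristic $0$ is nilpotent if it
has a nonsingular derivation, or an automorphism none of whose eigenvalues is a
root of unity. Higman \cite{H} bounded the class of a Lie ring with a
fixed-point-free automorphism of prime order, and Kreknin \cite{Kr} bounded the
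derived length when the order is any integer $n$. Such theorems are usually
applied to groups, where the size of the bound matters, and the known bounds
are very large. For instance, Kreknin's bound is exponential in $n$, whereas
the conjectured bound is $n-1$ (see \cite[\S 3]{M1}).

Recall that the generalized eigenspaces of a derivation or an automorphism of
a Lie algebra $\cL$ form a grading
\[
\cL=\bigoplus_{a\in\Gamma}\cL_a,\qquad [\cL_a,\cL_b]\subset \cL_{a+b},
\]
by an abelian group $\Gamma$. The \emph{support} of the grading is the set
$X=\{a\in \Gamma\mid \cL_a\ne0\}$, and we write $d=|X|$. Jacobson's theorems
correspond to the case in which $X$ contains no element of finite order.

Shalev \cite{Sh} and Khukhro \cite{Kh} showed that the bounds of Kreknin and
Higman can be made to depend only on $d$. Shalev's bound for the derived length
is exponential in $d$. Moens \cite{M2,M3} then treated all of these situations
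together. He proved that if $X$ is arithmetically free (see Definition
\ref{def:free}), then $\cL$ is nilpotent of class at most
\begin{equation}\label{eq:Moens}
d^{\,2^d}.
\end{equation}
To our knowledge \eqref{eq:Moens} is the best published bound even in
Jacobson's setting. This approach underlies the work of Burde and Moens on
derivations and automorphisms that satisfy a polynomial identity
\cite{BM1,BM2}.

It is natural to ask whether the second exponential in \eqref{eq:Moens} is
needed, and whether the linear bound conjectured for the derived length holds
in Jacobson's setting. This paper answers both questions. We prove that if $X$
contains no element of finite order, then the class of $\cL$ is at most
\[
c(d):=2^{\lceil d/2\rceil}+2^{\lfloor d/2\rfloor}-2,
\]
and its derived length is at most $\lceil d/2\rceil+1$.

Earlier proofs first establish solvability and then deduce nilpotency. We go in
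the opposite direction. After fixing an order on $\Gamma$, we follow the degree
of a vector as operators are applied to it. An operator that brings the vector
back to its original degree can be rewritten so that it passes through a higher
degree on the way. Hence the number of visits to one degree is controlled by
the number of visits to higher ones. The resulting count is of the same kind as
the one behind the bound of Dlab and Ringel \cite{DR} for the Loewy length of a
quasi-hereditary algebra.

We begin in Section \ref{sec:mono} by recording the rewriting rule, together
with a consequence that involves no grading. The main results appear in
Sections \ref{sec:ordered} and \ref{sec:arbitrary}. First Theorem
\ref{thm:main} gives the bound for modules graded by an ordered group. It
allows a nonzero component of degree $0$, as well as an infinite support.
Next Theorem \ref{thm:large} shows that the bound $c(d)$ holds for any abelian
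group $\Gamma$ as soon as the elements of $X$ have order greater than $2^d$.
Finally Theorem \ref{thm:torsion} shows that, for an arbitrary arithmetically
free support, the class is at most $d^{\,Cd}$, where $C$ depends only on the
number of torsion elements of $X$.

Section \ref{sec:appl} contains corollaries about derivations, automorphisms
and finite $p$-groups. In the last section, Section \ref{sec:example}, we
describe $\bbZ$-graded Lie algebras whose derived length is about $\sqrt{2d}$.
Thus $c(d)$ cannot be replaced by a polynomial.

Two things are not achieved here. We do not close the gap between $\sqrt{2d}$
and $d/2$. Also, when all degrees have small finite order our results say
nothing new, so the conjecture on Kreknin's bound itself is left open.

\section{Monomials}
\label{sec:mono}

In this section we fix notation and prove two simple facts about products of
operators.

\bigskip

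{\bf Terminology and notation:} \textit{Throughout the article $R$ is a unital
commutative associative ring}. Unless a field is specified, Lie algebras are
over $R$. (Lie rings are the case $R=\bbZ$.) No finiteness condition is imposed
on Lie algebras or their modules.

The lower central series of $\cL$ is denoted by $\gamma_1(\cL)=\cL$,
$\gamma_2(\cL),\dots$, and the derived series by $\cL^{(0)}=\cL$,
$\cL^{(1)},\dots$. We will use the standard inclusion
\begin{equation}\label{eq:derived}
\cL^{(s)}\subset\gamma_{2^s}(\cL).
\end{equation}

If $M$ is an $\cL$-module, $P\subset\cL$ and $n\ge0$, then $P^nM$ denotes the
span of the elements $x_n\cdots x_1v$ with $x_i\in P$ and $v\in M$. We say that
$P$ has \emph{index at most $n$ on $M$} if $P^nM=0$. Since
$\cL^n\cL=\gamma_{n+1}(\cL)$, the algebra $\cL$ is nilpotent of class at most
$n$ if and only if it has index at most $n$ on itself.

The support of a graded module $M$ is denoted by $\supp M$. For positive
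integers $r$ and $d$ we set
\[
c_r(d):=(r+1)^{\lceil d/2\rceil}+(r+1)^{\lfloor d/2\rfloor}-2 .
\]
This is an increasing function of $d$, and $c_1(d)=c(d)$.

\begin{definition}\label{def:monomial}
Suppose that $\Gamma$ is a totally ordered abelian group, $\cL$ is a
$\Gamma$-graded Lie algebra and $M$ is a graded $\cL$-module.

(i) A \emph{monomial} is a nonempty product of homogeneous elements of $\cL$,
regarded as an operator on $M$. Its \emph{degree} is the sum of the degrees of
its factors.

(ii) A monomial is \emph{straight} if it has the form $yhz$, where $y$, $h$ and
$z$ are products of homogeneous elements of negative, zero and positive degree
respectively. One or two of $y$, $h$ and $z$ may be empty.
\end{definition}

The following is the easy half of the Poincar\'e--Birkhoff--Witt theorem.

\begin{lemma}\label{lem:straight}
Every monomial is a sum of straight monomials of the same degree.
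\end{lemma}

\begin{proof}
We argue by induction on the number of factors. Since $xx'=x'x+[x,x']$,
interchanging two adjacent factors changes a monomial by a monomial that has
the same degree and one factor fewer. After finitely many interchanges the
given monomial becomes straight, and the induction hypothesis applies to all of
the correction terms.
\end{proof}

The same rewriting already gives a single exponential bound in the absence of a
grading. The next proposition is not used later, but it isolates the mechanism.

\begin{proposition}\label{prop:sum}
Suppose that $\cL=\cA+\cB$, where $\cA$ and $\cB$ are subalgebras of index at
most $r$ and $s$ respectively on an $\cL$-module $M$. Then $\cL$ has index at
most $\binom{r+s}{r}-1$ on $M$.
\end{proposition}

\begin{proof}
If $r=0$ or $s=0$, then $M=0$. So we assume that $r,s\ge1$ and use induction on
$r+s$. Let $V=\{v\in M\mid \cB v=0\}$, and let $N$ be the submodule generated
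by $V$.

Since $\cB^{s-1}M\subset V$, the subalgebra $\cB$ has index at most $s-1$ on
$M/N$. Next, as in Lemma \ref{lem:straight}, each nonempty product of elements
of $\cL$ is a sum of nonempty products in which the factors from $\cB$ stand to
the right of the factors from $\cA$. Applying such products to $V$, we see that
$\cL N=\cA N$. Hence $\cA$ has index at most $r-1$ on the submodule $\cL N$.
By considering $M/N$, $N/\cL N$ and $\cL N$ in turn, we conclude that $\cL$ has
index at most
\[
\Big(\tbinom{r+s-1}{r}-1\Big)+1+\Big(\tbinom{r+s-1}{r-1}-1\Big)
=\tbinom{r+s}{r}-1 . \qedhere
\]
\end{proof}

\section{Gradings by ordered groups}
\label{sec:ordered}

In this section we prove the basic estimate. \textit{We assume throughout the
section that $\Gamma$ is a totally ordered abelian group, that $\cL$ is a
$\Gamma$-graded Lie algebra, and that $M$ is a graded $\cL$-module.}

\begin{definition}\label{def:layering}
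A \emph{layering} of $M$ of \emph{length} $d$ is a decomposition of $\supp M$
into disjoint, possibly empty, subsets $C_1,\dots,C_d$ such that the following
conditions hold:
\begin{itemize}
\item[(L1)] If $a\in C_i$, $b\in C_j$ and $i<j$, then $a<b$.
\item[(L2)] If $a$ and $b$ are distinct elements of the same set $C_i$, then
$a-b\notin\supp\cL$.
\end{itemize}
In that case we call $M^i:=\bigoplus_{a\in C_i}M_a$ the $i^{\text{th}}$
\emph{layer} of $M$.
\end{definition}

\begin{example}\label{ex:singletons}
If $\supp M$ has $d$ elements, then its one-element subsets, listed in
increasing order, form a layering of length $d$.
\end{example}

\textit{For the rest of the section we fix a layering of $M$ of length $d$, and
we assume that $\cL_0$ has index at most $r$ on $M$, where $r\ge1$.} (If
$\cL_0=0$ we can take $r=1$.)

\begin{lemma}\label{lem:move}
Let $x\in\cL_w$. Then $xM^i$ is contained in $\bigoplus_{j>i}M^j$, in $M^i$, or
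in $\bigoplus_{j<i}M^j$, according as $w>0$, $w=0$ or $w<0$.
\end{lemma}

\begin{proof}
The case $w=0$ is clear. Suppose that $w>0$, $a\in C_i$ and $xM_a\ne0$. Then
$w\in\supp\cL$, and $a+w\in C_j$ for some $j$. We have $j\ge i$ by (L1) and
$j\ne i$ by (L2). The case $w<0$ is similar.
\end{proof}

\begin{definition}\label{def:string}
An \emph{$i$-string} of \emph{length} $n$ is a sequence $v_1,\dots,v_n$ of
nonzero homogeneous elements of $M^i$ for which there are monomials
$e_1,\dots,e_{n-1}$ with
\[
v_{j+1}=e_jv_j\qquad\text{for } 1\le j\le n-1 .
\]
\end{definition}

\begin{lemma}\label{lem:string}
Every $i$-string has length at most $r(r+1)^{\min(i-1,\,d-i)}$.
\end{lemma}

\begin{proof}
If we reverse both the order of $\Gamma$ and the numbering of the layers, we
obtain another layering, and $i$-strings become $(d+1-i)$-strings. So it is
enough to prove that every $i$-string has length at most $r(r+1)^{d-i}$. We do
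this by downward induction on $i$. Thus we assume that the bound holds for
$l$-strings whenever $l>i$, which is no assumption when $i=d$.

Let $v_1,\dots,v_n$ be an $i$-string, with monomials $e_1,\dots,e_{n-1}$. Using
Lemma \ref{lem:straight}, write each $e_j$ as a sum of straight monomials of the
same degree. Since $e_{n-1}\cdots e_1v_1\ne0$, we can choose one summand of each
$e_j$ so that the product of the chosen summands does not kill $v_1$. Replace
each $e_j$ by its chosen summand, and redefine $v_2,\dots,v_n$ accordingly. The
new vectors are nonzero and have the same degrees as the old ones, so they
again form an $i$-string. Hence we may assume that
\[
e_j=y_jh_jz_j\qquad\text{for } 1\le j\le n-1,
\]
in the notation of Definition \ref{def:monomial}(ii). Let $J$ be the set of
indices $j$ for which $z_j$ is not empty, and put $m=|J|$.

We first bound $m$. For $j\in J$ let $w_j=z_jv_j$. This element is homogeneous,
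and it is nonzero because $v_{j+1}=y_jh_jw_j$. By Lemma \ref{lem:move} it lies
in a layer $M^l$ with $l>i$. Moreover, if $j<j'$ are in $J$, then
\[
w_{j'}=(z_{j'}\,e_{j'-1}\cdots e_{j+1}\,y_jh_j)\,w_j ,
\]
and the product in parentheses is a monomial since $z_{j'}$ is not empty.
Therefore, for each $l>i$, those $w_j$ that lie in $M^l$ form an $l$-string. By
the induction hypothesis,
\begin{equation}\label{eq:m}
m\le\sum_{l=i+1}^{d}r(r+1)^{d-l}=(r+1)^{d-i}-1 .
\end{equation}

Next suppose that $j\notin J$. If $y_j$ were not empty, then by Lemma
\ref{lem:move} the nonzero vector $v_{j+1}=y_jh_jv_j$ would lie in a layer below
$M^i$. So $e_j=h_j$ is a nonempty product of elements of $\cL_0$. Since
$\cL_0^{\,r}M=0$, there cannot be $r$ consecutive indices outside $J$. The
indices outside $J$ fall into at most $m+1$ runs, and so
\[
n-1\le m+(m+1)(r-1).
\]
That is, $n\le r(m+1)$. By \eqref{eq:m} we obtain $n\le r(r+1)^{d-i}$.
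\end{proof}

We can now prove the estimate on which the rest of the paper depends.

\begin{theorem}\label{thm:main}
Suppose that $\cL$ is a Lie algebra graded by a totally ordered abelian group,
that $M$ is a graded $\cL$-module with a layering of length $d$, and that
$\cL_0$ has index at most $r$ on $M$, where $r\ge1$. Then $\cL$ has index at
most $c_r(d)$ on $M$.
\end{theorem}

\begin{proof}
Suppose that $\cL^nM\ne0$. Then there are homogeneous elements $v\in M$ and
$x_1,\dots,x_n\in\cL$ such that the $n+1$ vectors
\[
v,\quad x_1v,\quad x_2x_1v,\quad\dots,\quad x_n\cdots x_1v
\]
are nonzero. The terms of this sequence that lie in $M^i$ form an $i$-string.
So, by Lemma \ref{lem:string},
\[
n+1\le\sum_{i=1}^d r(r+1)^{\min(i-1,\,d-i)}
=\sum_{j=0}^{\lceil d/2\rceil-1}r(r+1)^j+\sum_{j=0}^{\lfloor d/2\rfloor-1}r(r+1)^j
=c_r(d).
\]
Hence $\cL^{c_r(d)}M=0$.
\end{proof}

\begin{corollary}\label{cor:torsionfree}
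Suppose that $\cL$ is graded by a torsion-free abelian group, and that the
grading has at most $d$ nonzero components.
\begin{itemize}
\item[(i)] If $\cL_0$ has index at most $r$ on $\cL$, where $r\ge1$, then $\cL$
is nilpotent of class at most $c_r(d)$.
\item[(ii)] If $\cL_0=0$, then $\cL$ has class at most $c(d)$ and derived
length at most $\lceil d/2\rceil+1$.
\end{itemize}
\end{corollary}

\begin{proof}
The subgroup generated by the support is free abelian of finite rank, and so it
can be ordered lexicographically. Thus (i) follows from Theorem \ref{thm:main}
with $M=\cL$ and the layering of Example \ref{ex:singletons}. The first
statement in (ii) is the case $r=1$. The second then follows from
\eqref{eq:derived}, because $c(d)<2^{\lceil d/2\rceil+1}$.
\end{proof}

\section{Gradings by arbitrary abelian groups}
\label{sec:arbitrary}

We now allow the grading group to have torsion. \textit{Throughout this section
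$\Gamma$ is an abelian group and $\cL\ne0$ is a $\Gamma$-graded Lie algebra
with finite support $X$, and we put $d=|X|$.}

Our first aim is to replace $\Gamma$ by a torsion-free group. The next lemma is
a rectification principle of the kind used in additive number theory
\cite{BLR}. The determinant estimate in its proof is a special case of an
inequality of Schinzel \cite{Sc}.

\begin{lemma}\label{lem:rectify}
Suppose that each element of $X$ has order greater than $2^d$ (possibly
infinite). Then there are a torsion-free abelian group $\Gamma'$ and a map
$\pi:X\to\Gamma'\setminus\{0\}$ such that
\[
\pi(a)+\pi(b)=\pi(a+b)\qquad\text{whenever } a,\ b,\ a+b\in X .
\]
\end{lemma}

\begin{proof}
Let $F$ be the free abelian group with basis $\{e_a\}_{a\in X}$. Let $K$ be the
subgroup generated by the elements
\begin{equation}\label{eq:rel}
e_a+e_b-e_{a+b},\qquad\text{where } a,\ b,\ a+b\in X .
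\end{equation}
We take $\Gamma'$ to be the quotient of $F/K$ by its torsion subgroup, and
$\pi(a)$ to be the image of $e_a$. All that has to be checked is that
$\pi(a)\ne0$.

Suppose that $\pi(a)=0$, so that $e_a$ lies in the rational span of $K$. Choose
a basis $u_1,\dots,u_s$ of this span from among the elements \eqref{eq:rel}.
Then $1\le s\le d$, and $e_a=\sum q_iu_i$ with $q_i$ rational. The $s\times d$
matrix with rows $u_i$ has a nonzero $s\times s$ minor $\Delta$, and by Cramer's
rule each $\Delta q_i$ is an integer. Thus $\Delta e_a\in K$. But $K$ is killed
by the homomorphism $F\to\Gamma$ that sends $e_b$ to $b$ for $b\in X$, and so
$\Delta a=0$ in $\Gamma$.

It remains to estimate $\Delta$. Each row \eqref{eq:rel} is the sum of
$e_a-e_{a+b}$ and $e_b$. Expanding by multilinearity, we express $\Delta$ as a
sum of $2^s$ determinants. In each of these, every row has at most one entry
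$1$, at most one entry $-1$, and all other entries $0$. Such a determinant
equals $0$ or $\pm1$. Indeed, either some row has at most one nonzero entry, in
which case we expand along it and use induction, or else all row sums are $0$.
Hence $1\le|\Delta|\le2^d$, which contradicts the assumption on the order
of~$a$.
\end{proof}

\begin{theorem}\label{thm:large}
Suppose that $\cL$ is graded by an abelian group, that the support has $d$
elements, and that each of them has order greater than $2^d$ (possibly
infinite). Then $\cL$ is nilpotent of class at most $c(d)$, and its derived
length is at most $\lceil d/2\rceil+1$.
\end{theorem}

\begin{proof}
With $\pi$ as in Lemma \ref{lem:rectify}, put
$\cL'_{g}=\bigoplus_{\pi(a)=g}\cL_a$ for $g\in\Gamma'$. If $a,b\in X$ and
$[\cL_a,\cL_b]\ne0$, then $a+b\in X$ and so $\pi(a+b)=\pi(a)+\pi(b)$. Therefore
the submodules $\cL'_g$ form a $\Gamma'$-grading of $\cL$. It has at most $d$
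nonzero components, and $\cL'_0=0$. Now apply Corollary
\ref{cor:torsionfree}(ii).
\end{proof}

Some hypothesis on $X$ is needed for nilpotency, and the appropriate one was
identified by Moens \cite{M2}.

\begin{definition}\label{def:free}
The set $X$ is \emph{arithmetically free} if there are no $a,w\in X$ such that
$a+jw\in X$ for all integers $j\ge0$.
\end{definition}

\textit{For the rest of the section we assume that $X$ is arithmetically free.}
Let $T$ be the torsion subgroup of $\Gamma$, and set
\[
t=|X\cap T|\quad\text{and}\quad \cA=\bigoplus_{a\in T}\cL_a .
\]
The next lemma uses the familiar device of permuting operators modulo a derived
subalgebra, which goes back to \cite{H,KK}.

\begin{lemma}\label{lem:torsion}
If $t\ge1$ and $\cA^{(s)}=0$, then $\cA$ has index at most $(dt)^s$ on $\cL$.
\end{lemma}

\begin{proof}
We claim first that $\cL_w^{\,d}\cL=0$ for each $w\in X$. Otherwise there is an
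$a$ such that the $d+1$ elements $a,a+w,\dots,a+dw$ all lie in $X$. Two of them
must coincide, so $w$ has order at most $d$. Then these elements exhaust
$a+\bbZ w$, contrary to Definition \ref{def:free}.

Now let $\cB$ be a graded subalgebra of $\cA$, and let $U$ be the unital
associative algebra of operators on $\cL$ generated by $\ad\cB$. Since
$\cB^{(1)}$ is an ideal of $\cB$, we have
$(\ad\cB^{(1)})\,U\subset U\ad\cB^{(1)}$. Hence $I=U\ad\cB^{(1)}$ is a two-sided
ideal of $U$, and
\[
I^m\subset U(\ad\cB^{(1)})^m\qquad\text{for } m\ge1 .
\]
The algebra $U/I$ is commutative. In a product of $dt$ nonzero homogeneous
elements of $\cB$, some $d$ of the factors have the same degree. Modulo $I$ we
may place these next to each other, so by the claim the product lies in $I$.
Consequently, if $\cB^{(1)}$ has index at most $m$ on $\cL$, then $\cB$ has
index at most $dtm$. As $\cA^{(s)}=0$ has index at most $1$, the lemma follows
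on taking $\cB=\cA^{(s-1)},\dots,\cA^{(0)}$ in turn.
\end{proof}

\begin{theorem}\label{thm:torsion}
Suppose that the support $X$ of $\cL$ is arithmetically free and has $d$
elements, of which $t\ge1$ have finite order. If $\cA^{(s)}=0$, then $\cL$ is
nilpotent of class at most $c_r(d)$, where $r=(dt)^s$.
\end{theorem}

\begin{proof}
The given grading induces a grading of $\cL$ by the torsion-free group
$\Gamma/T$. This has at most $d$ nonzero components, and its component of
degree $0$ is $\cA$. So the result follows from Lemma \ref{lem:torsion} and
Corollary \ref{cor:torsionfree}(i).
\end{proof}

\begin{remark}
The support $X\cap T$ of $\cA$ is arithmetically free. So Moens' bound
\eqref{eq:Moens}, applied to $\cA$, shows that $s$ can be chosen to depend on
$t$ alone. Thus the class of $\cL$ is at most $d^{\,Cd}$ for a constant $C$ that
depends only on $t$. In other words, doubly exponential behaviour can come only
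from the degrees of finite order.
\end{remark}

\section{Derivations and automorphisms}
\label{sec:appl}

In this section we translate Theorems \ref{thm:main} and \ref{thm:large} into
statements about operators.

Let $k$ be a field with algebraic closure $\bar k$. We call a linear operator on
a $k$-space \emph{algebraic} if it is annihilated by a nonzero polynomial, as is
always the case in finite dimension. Its \emph{eigenvalues} are the distinct
roots of its minimal polynomial in $\bar k$.

Suppose that $\cL$ is a Lie algebra over $k$. The generalized eigenspaces of an
algebraic derivation of $\cL$ form a grading of $\cL\otimes_k\bar k$ by the
additive group of $\bar k$. Likewise, those of an algebraic automorphism form a
grading by $\bar k^\times$. Extension of scalars changes neither the class nor
the derived length. So Theorem \ref{thm:large} gives the following quantitative
form of Jacobson's theorems.

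\begin{corollary}\label{cor:Jacobson}
Let $\cL$ be a Lie algebra over a field $k$, and suppose that one of the
following holds:
\begin{itemize}
\item[(a)] $\cL$ has a nonsingular algebraic derivation with $d$ eigenvalues,
and the characteristic of $k$ is either $0$ or greater than $2^d$.
\item[(b)] $\cL$ has an algebraic automorphism with $d$ eigenvalues, none of
which is a root of unity of order at most $2^d$.
\end{itemize}
Then $\cL$ is nilpotent of class at most $c(d)$, and its derived length is at
most $\lceil d/2\rceil+1$.
\end{corollary}

For a hyperbolic automorphism the number of eigenvalues can be dispensed with.
This is the reason for allowing a layer to contain more than one degree.

\begin{corollary}\label{cor:hyperbolic}
Let $\cL$ be a real or complex Lie algebra with an algebraic automorphism whose
eigenvalues $\lambda$ all satisfy
\[
0<\varepsilon\le\big|\log|\lambda|\big|\le\Lambda .
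\]
Then $\cL$ is nilpotent of class at most $2^{m+1}-2$, where
$m=\lfloor\Lambda/\varepsilon\rfloor$.
\end{corollary}

\begin{proof}
We may assume that $\cL$ is complex. Grade $\cL$ by $\bbR$, giving the
generalized eigenspace for $\lambda$ the degree $\log|\lambda|$. Then
$\cL_0=0$. The support is covered by the $2m$ intervals
$[j\varepsilon,(j+1)\varepsilon)$ and $(-(j+1)\varepsilon,-j\varepsilon]$, where
$1\le j\le m$. Two points of the same interval differ by less than
$\varepsilon$, so their difference is not in the support. Hence these intervals
define a layering of $\cL$ of length $2m$. By Theorem \ref{thm:main} the class
is at most $c(2m)=2^{m+1}-2$.
\end{proof}

We conclude the section with an application to groups. It should be compared
with \cite{M3,BM2}, where the bound for the class is doubly exponential. We
write $\Res$ for the resultant of two polynomials.

\begin{corollary}\label{cor:groups}
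Let $f=a_0+a_1x+\dots+a_dx^d\in\bbZ[x]$ be a monic polynomial of degree $d\ge1$
that has no root of unity among its roots. Let $p$ be a prime that does not
divide the nonzero integer $\prod_{m=1}^{2^d}\Res(f,x^m-1)$. Suppose that $G$ is
a finite $p$-group with an automorphism $\alpha$ such that
\[
g^{a_0}\,\alpha(g)^{a_1}\cdots\alpha^d(g)^{a_d}=1\qquad\text{for all } g\in G .
\]
Then $G$ has class at most $c(d)$.
\end{corollary}

\begin{proof}
Let $\cL=\bigoplus_{i\ge1}\gamma_i(G)/\gamma_{i+1}(G)$ be the Lie ring of $G$.
Then $\alpha$ induces an automorphism of $\cL$ that is annihilated by $f$. So
the induced automorphism of the $\mathbb F_p$-algebra $\cL/p\cL$ has at most $d$
eigenvalues. By the choice of $p$, none of them has order at most $2^d$. Hence
$\cL/p\cL$ has class at most $c=c(d)$, by Corollary \ref{cor:Jacobson}(b).

Since $\cL$ is generated by its component of degree $1$, it follows that the
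finite abelian $p$-group $A=\gamma_{c+1}(G)/\gamma_{c+2}(G)$ satisfies $A=pA$.
Thus $A=0$. As $G$ is nilpotent, $\gamma_{c+1}(G)=1$.
\end{proof}

\section{Triangular vector fields}
\label{sec:example}

In this final section we show that the class can grow faster than any
polynomial in $d$. The algebras we use are Grassmann envelopes of the usual
superalgebras of triangular vector fields, but we describe them directly.
\textit{We assume that $R\ne0$.}

\begin{example}\label{ex:triangular}
Let $m\ge2$ and $N=2^m-1$. Let $E$ be the exterior algebra over $R$ on the
generators $\xi_1,\dots,\xi_m,\eta_1,\dots,\eta_N$. By a \emph{word} we mean a
product of distinct generators. Let $\partial_j$ be the odd derivation
$\partial/\partial\xi_j$ of $E$. If $f\in E$ is odd, then $f\partial_j$ is an
ordinary derivation of $E$. Comparing values on the generators, we find that
\begin{equation}\label{eq:bracket}
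[f\partial_i,g\partial_j]=f\,\partial_i(g)\,\partial_j-g\,\partial_j(f)\,\partial_i
\end{equation}
for odd $f$ and $g$.

Let $\cL$ be the span of the derivations $f\partial_j$, where $1\le j\le m$ and
$f$ is a word of odd length in $\xi_{j+1},\dots,\xi_m$ and the $\eta$'s. Take two
such derivations $f\partial_i$ and $g\partial_j$ with $i\ge j$. Then
$\partial_j(f)=0$, and $f\partial_i(g)$ is odd and involves none of
$\xi_1,\dots,\xi_j$. So by \eqref{eq:bracket}, $\cL$ is a Lie algebra.

Give $\xi_i$ the degree $-i$ and each $\eta_i$ the degree $0$. Then $\cL$ is
$\bbZ$-graded. The degree of $f\partial_j$ is $j$ minus the sum of the indices
of the $\xi$'s in $f$. This equals $j$ if $f$ contains no $\xi$, and it is
negative otherwise. Thus $\cL_0=0$. Moreover all degrees lie between
$2-m(m+1)/2$ and $m$, so that
\begin{equation}\label{eq:size}
|\supp\cL|\le (m-1)(m+4)/2 .
\end{equation}
\end{example}

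\begin{lemma}\label{lem:deep}
The Lie algebra $\cL$ of Example \ref{ex:triangular} satisfies
$\cL^{(m-1)}\ne0$.
\end{lemma}

\begin{proof}
We prove the following statement by induction on $s$, for $0\le s\le m-1$:
\begin{quote}
$\cL^{(s)}$ contains $f\partial_j$ whenever $j\le m-s$ and $f$ is a word of odd
length in $\xi_{j+1},\dots,\xi_{m-s}$ and the $\eta$'s that has at least
$2^{s+1}-1$ factors $\eta$.
\end{quote}
This is clear for $s=0$. Assume it for some $s\le m-2$, and let $f\partial_j$
satisfy the conditions for $s+1$. Write $f=\pm gh$, where $g$ is a product of
exactly $2^{s+1}-1$ of the $\eta$'s. Then $h$ has even length and has at least
$2^{s+1}$ factors $\eta$. Put $i=m-s$, so that $i>j$ and $\xi_i$ does not occur
in $h$. By the induction hypothesis, $g\partial_i$ and $\xi_ih\,\partial_j$ lie
in $\cL^{(s)}$. By \eqref{eq:bracket},
\[
[g\partial_i,\ \xi_ih\,\partial_j]=gh\,\partial_j=\pm f\partial_j ,
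\]
and so $f\partial_j\in\cL^{(s+1)}$. This completes the induction.

The case $s=m-1$ shows that $\cL^{(m-1)}$ contains the nonzero derivation
$\eta_1\cdots\eta_N\,\partial_1$.
\end{proof}

\begin{proposition}\label{prop:growth}
Let $d\ge3$. Among all $\bbZ$-graded Lie algebras over $R$ that have $\cL_0=0$
and at most $d$ nonzero components, let $\ell(d)$ be the largest derived length
and $h(d)$ the largest class. Then
\[
\sqrt{2d}-\tfrac52<\ell(d)\le\lceil d/2\rceil+1
\quad\text{and}\quad
2^{\sqrt{2d}-7/2}<h(d)\le 2^{\lceil d/2\rceil}+2^{\lfloor d/2\rfloor}-2 .
\]
\end{proposition}

\begin{proof}
The upper bounds are Corollary \ref{cor:torsionfree}(ii). For the lower bounds,
let $m\ge2$ be the largest integer with $(m-1)(m+4)/2\le d$. Then
$m(m+5)/2>d$, and hence $m>\sqrt{2d}-\frac52$. By \eqref{eq:size} and Lemma
\ref{lem:deep} we have $\ell(d)\ge m$. By \eqref{eq:derived} we also have
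$h(d)\ge2^{m-1}$.
\end{proof}

\begin{remark}
Suppose that $R$ is a field of characteristic $0$. Then the algebra in Example
\ref{ex:triangular} is finite dimensional, and its degree derivation is
nonsingular. So the lower bounds of Proposition \ref{prop:growth} apply in
Jacobson's original setting. We do not know whether $\ell(d)$ and $\log h(d)$
grow like $\sqrt d$, like $d$, or at some intermediate rate.
\end{remark}

\end{document}
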